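\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{The prescribed mean curvature equation in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Giusti's criteria for the existence and the uniqueness of graphs with prescribed mean curvature $H$ to every connected open subset of $\R^n$, whatever its size and its boundary, provided that $\liminf_{|x|\to\infty}|x||H(x)|>n-1$. This includes all nonzero constants $H$. The bound is optimal: at the value $n-1$ uniqueness no longer implies extremality, and for $n\ge3$ the existence criterion fails arbitrarily close to it. The main tools are a construction of strict subsolutions by \emph{saturation of vector fields}, and \emph{height estimates in measure} for rapidly growing Dirichlet data.
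\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{domain} we mean a nonempty connected open set $\Omega\subset\R^n$, $n\ge2$, possibly unbounded and with arbitrary boundary. Given a locally Lipschitz function $H:\R^n\to\R$, we study the solutions $u\in C^2(\Omega)$ of
\begin{equation}\label{PMC}\tag{PMC}
\dv Tu=H\quad\text{in }\Omega,\qquad Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}},
\end{equation}
with no boundary condition. For constant $H$ this is the equation of a capillary surface without gravity in a tube of cross-section $\Omega$, see \cite{FinnBook}.

For a bounded set $A$ of perimeter $P(A)$, put
\[
\cD_\pm(A)=P(A)\mp\int_AH\,dx .
\]
Giusti \cite{Giusti} proved that \eqref{PMC} is solvable on a bounded Lipschitz domain exactly when $\cD_\pm(A)>0$ for all $A\subset\Omega$ with $0<|A|<|\Omega|$. For $C^2$ domains he also proved that the solution is unique up to vertical translations exactly when one of $\cD_\pm(\Omega)$ vanishes. This \emph{extremal} case is further characterized by the maximality of $\Omega$, and by the verticality of the graph at $\de\Omega$. Leonardi and Saracco \cite{LS} extended these results to bounded \emph{weakly regular} domains, which satisfy $P(\Omega)=\Hn(\de\Omega)<\infty$ and a trace inequality. Later developments on bounded domains include measure data \cite{LC,FS}, Heisenberg groups \cite{PV}, and geometric criteria in the plane \cite{Saracco}.

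Much less is known when the volume is infinite. Finn expected that the only solutions with $H=2$ over a strip of unit width would be cylinders, by analogy with the extremal case. Wang \cite{Wang} and Collin \cite{Collin} found others. There are also results on the Dirichlet problem in special unbounded domains \cite{Lopez,Mazet,Jin}, on periodic graphs \cite{Minlend}, and on entire graphs with small integrable $H$ \cite{CK}. We know of no counterpart of Giusti's theorem for general unbounded domains. Here we prove one, and we show where it ceases to hold.

Both terms of $\cD_\pm(A)$ may now be infinite, so for measurable $A\subset\Omega$ we use the relaxation
\[
\delta_\pm(A)=\inf\Big\{\liminf_{j\to\infty}\cD_\pm(A_j):\ A_j\cc\Omega,\ \chi_{A_j}\to\chi_A\text{ in }L^1_{loc}(\Omega)\Big\}.
\]
Giusti's condition becomes
\begin{equation}\label{G}\tag{G}
\delta_+(A)>0\ \text{ and }\ \delta_-(A)>0\qquad\text{whenever }|A|>0\text{ and }|\Omega\setminus A|>0 .
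\end{equation}
We call $(\Omega,H)$ \emph{extremal} if in addition $\delta_+(\Omega)=0$ or $\delta_-(\Omega)=0$. On a weakly regular domain $\delta_\pm=\cD_\pm$, by Schmidt's approximation theorem \cite{Schmidt15} and the first half of the proof of \cite[Proposition 3.1]{LS}. As in \cite{Giusti}, sets reaching $\de\Omega$ must be included in \eqref{G}. For instance, if $H$ is the Cheeger constant of a square, then $\cD_\pm>0$ on relatively compact subsets of positive measure, but there is no solution on the square.

Our only other assumption is
\begin{equation}\label{A}\tag{A}
|\Omega|<\infty\qquad\text{or}\qquad\liminf_{x\in\Omega,\ |x|\to\infty}|x|\,|H(x)|>n-1 .
\end{equation}
\emph{Under \eqref{A}, equation \eqref{PMC} is solvable if and only if \eqref{G} holds. In that case extremality, uniqueness, maximality and verticality are equivalent, and if they fail there is a continuum of solutions modulo vertical translations} (Theorems \ref{thm:ext}, \ref{thm:nonext} and \ref{thm:main}). For constant $H\neq0$ this leaves no hypothesis on the domain. For example, an unbounded convex domain carries a graph of constant mean curvature $H$ exactly when $|H|$ does not exceed its Cheeger constant, and the graph is never unique (Proposition \ref{prop:convex}).

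The number $n-1$ in \eqref{A} is optimal (Theorem \ref{thm:sharp}). There is a non-extremal $H$ on $\R^n$ with $|x|H\to n-1$ whose solution is unique. For $n\ge3$ there are functions $H\ge0$, with $\liminf|x|H$ arbitrarily close to $n-1$, that satisfy $|\int_AH|\le(1-\e)P(A)$ and admit no entire solution. For $n=2$ we also show that \eqref{G} alone does not give existence, but we do not determine the best constant for the existence statement taken by itself. Two results hold without \eqref{A}: an extremal pair always has a unique solution, and \eqref{G} is always equivalent to the existence of a subsolution and a supersolution.

In \cite{Giusti,LS} the non-extremal case is the easy one, since a functional can be minimized on the whole of $\Omega$. In infinite volume it is the hard one, and we deduce it from the extremal case. We first increase $H$ until it becomes extremal, while preserving \eqref{G}. This produces a strict subsolution, whose distribution function tells us how fast the Dirichlet data on an exhaustion of $\Omega$ must grow in order to keep the approximate solutions finite. Varying these data near one boundary point then gives a continuum of solutions.

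\section{Preliminaries}

In this section $H$ need only be locally Lipschitz in $\Omega$. We write $B_R=B_R(0)$ and refer to \cite{Maggi} for sets of finite perimeter. An \emph{exhaustion} is an increasing sequence of smooth open sets $\Omega_j\cc\Omega$ with union $\Omega$. We often use the elementary inequalities
\begin{equation}\label{elem}
(Tu-Tv)\cdot\nabla(u-v)\ge|Tu-Tv|^2,\qquad 0\le|\nabla v|-Tv\cdot\nabla v\le1 .
\end{equation}
The substitution $(u,H)\mapsto(-u,-H)$ exchanges the signs $\pm$, so we mostly work with $\cD=\cD_+$. For a Lipschitz function $\psi\ge0$ with compact support in $\Omega$, set
\[
\cD(\psi)=\int(|\nabla\psi|-H\psi)=\int_0^\infty\cD(\{\psi>t\})\,dt .
\]
If $|\xi|\le1$ and $\dv\xi=H$ near $\spt\psi$, then
\begin{equation}\label{rep}
\cD(\psi)=\int(|\nabla\psi|+\xi\cdot\nabla\psi),
\end{equation}
and the integrand is nonnegative.

\begin{defin}
A \emph{null sequence} is a sequence of such functions with $0\le\psi_k\le1$ and $\cD(\psi_k)\to0$.
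\end{defin}

This notion, and Lemma \ref{lem:coerc} below, are modelled on the ground state alternative of Pinchover and Tintarev \cite{PT}. Under \eqref{G} we have $\cD\ge0$. Mollification and the coarea formula then show that $\delta_+(\Omega)=0$ if and only if some null sequence tends to $1$ in $L^1_{loc}(\Omega)$, and that this sequence can be taken smooth.

\begin{lem}\label{lem:null}
\emph{(i)} If $\xi\in C^1(\Omega;\R^n)$, $|\xi|<1$ and $\dv\xi\ge H$, then the inequality for $\delta_+$ in \eqref{G} holds. In particular, \eqref{G} is necessary for solving \eqref{PMC}.

\emph{(ii)} Under \eqref{G}, every null sequence has a subsequence converging to a constant in $L^1_{loc}(\Omega)$.
\end{lem}

\begin{proof}
(i) For $A_j\cc\Omega$ we have $\cD(A_j)\ge\int_{\de^*A_j}(1-|\xi|)\,d\Hn$. Thus $\delta_+(A)\le0$ forces $P(A;\Omega)=0$. Since $\Omega$ is connected, $A$ or $\Omega\setminus A$ is then negligible.

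(ii) For $\varphi\in C_c^\infty(\Omega;[0,1])$, the inequality $\cD((1-\varphi)\psi)\ge0$ gives
\begin{equation}\label{bv}
\int\varphi|\nabla\psi|\le\cD(\psi)+\int(|\nabla\varphi|+|H|\varphi)\psi .
\end{equation}
Hence a subsequence of $\psi_k$ converges in $L^1_{loc}$ to some $f$. The nonnegative functions $t\mapsto\cD(\{\psi_k>t\})$ tend to $0$ in $L^1(0,1)$. Passing to a further subsequence, we get $\delta_+(\{f>t\})=0$ for a.e.\ $t\in(0,1)$. By \eqref{G}, $f$ is constant.
\end{proof}

Let $v_j$ be $C^2$ functions defined on open sets increasing to an open set $O$. We say that $(v_j)$ is \emph{bounded above in measure} if
\[
\lim_{t\to\infty}\limsup_{j\to\infty}|K\cap\{v_j>t\}|=0\qquad\text{for every compact }K\subset O .
\]
Lower and two-sided bounds are defined likewise. The next lemma is a form of the compactness behind Miranda's generalized solutions \cite{Miranda}.

\begin{lem}\label{lem:cpt}
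\emph{(i)} If $(v_j)$ is bounded above in measure and $\dv Tv_j$ is locally uniformly bounded below, then $(v_j)$ is locally uniformly bounded above. A sequence of solutions of \eqref{PMC} that is bounded in measure has a subsequence converging in $C^2_{loc}$ to a solution.

\emph{(ii)} Suppose that no choice of constants $m_j$ makes $(v_j-m_j)$ bounded in measure. Then, along a subsequence, there are $C^1$ functions $f_j$ with values in $[0,1]$ and numbers $\e_j\to0$ such that
\begin{equation}\label{fj}
|\nabla f_j|+Tv_j\cdot\nabla f_j\le\e_j,
\end{equation}
and both $\{f_j=0\}$ and $\{f_j=1\}$ meet a fixed compact subset of $O$ in measure at least $c>0$.
\end{lem}

\begin{proof}
(i) Let $\dv Tv\ge-1/r$ in $B_r(x)$. Let $m(s)$ be the volume of the subgraph of $v$ inside the ball of radius $s\le r$ centered at $(x,v(x))$. Apply the divergence theorem to the upward unit normal of the graph, extended vertically. With the isoperimetric inequality this gives
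\[
(n+1)\,\omega_{n+1}^{1/(n+1)}m^{n/(n+1)}\le2m'+m/r\le2m'+\omega_{n+1}^{1/(n+1)}m^{n/(n+1)},
\]
where $\omega_{n+1}$ is the volume of the unit ball. Hence $m(r)\ge c_nr^{n+1}$. If $v(x)>t+r$, it follows that $|B_r(x)\cap\{v>t\}|\ge c_nr^n/2$. This proves the first assertion. The second follows from the interior gradient estimate and elliptic regularity \cite[Chapter 16]{GT}.

(ii) Let $m_j$ be a median of $v_j$ on a fixed ball compactly contained in $O$. Along a subsequence there are $t_j\to\infty$ such that, say, $|K\cap\{v_j>m_j+t_j\}|\ge c$ for a fixed compact $K$. Take $f_j=\sigma_j(v_j)$, where $\sigma_j$ decreases smoothly from $1$ to $0$ on $[m_j,m_j+t_j]$ and $|\sigma_j'|\le2/t_j$, and use \eqref{elem}. In the other case use the interval $[m_j-t_j,m_j]$.
\end{proof}

Recall that a compact set has zero $1$-capacity if and only if it is $\Hn$-negligible \cite[Section 5.6.3]{EG}.

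\begin{lem}\label{lem:cap}
Let $O$ be a domain meeting $\Omega$, and let $f_j\in BV(\R^n)$ have compact support in $\Omega$. If $f_j\to\chi_\Omega$ in $L^1_{loc}(O)$ and $|Df_j|\to0$ on compact subsets of $O$, then $\Hn(O\setminus\Omega)=0$.
\end{lem}

\begin{proof}
The function $\chi_\Omega$ is a.e.\ constant in $O$, hence equal to $1$. Let $K\subset O\setminus\Omega$ be compact, and let $\varphi\in C_c^\infty(O)$ equal $1$ near $K$. The functions $\varphi(1-f_j)$ equal $1$ near $K$ and their total variations tend to $0$. So $K$ has zero $1$-capacity.
\end{proof}

\begin{thm}[\cite{Giaquinta,Giusti}; see also {\cite[Section 3]{LS}}]\label{thm:dir}
Let $U$ be a smooth bounded open set, let $H$ be Lipschitz on $\overline U$, and assume $\cD_\pm(A)>0$ for all $A\subset U$ with $|A|>0$. For every $g\in L^1(\de U)$ the functional
\[
\int_U\sqrt{1+|Dv|^2}+\int_UHv+\int_{\de U}|v-g|\,d\Hn
\]
has a minimizer in $BV(U)$, which belongs to $C^2(U)\cap W^{1,1}(U)$ and solves \eqref{PMC} in $U$.
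\end{thm}

We call $v$ a \emph{variational solution with datum $g$}. Under \eqref{G} it exists on every smooth $U\cc\Omega$. By minimality and convexity, every $\zeta\in W^{1,1}(U)$ satisfies
\begin{equation}\label{VI}
\int_U(Tv\cdot\nabla\zeta+H\zeta)\ge\int_{\de U}\big(|v-g|-|v+\zeta-g|\big)\,d\Hn .
\end{equation}
Call $\zeta$ \emph{admissible} if $\zeta\ge0$ and its trace vanishes a.e.\ on $\de U\cap\{v\ge g\}$. For such $\zeta$, using $\pm\tau\zeta$ in \eqref{VI} and letting $\tau\to0$ gives
\begin{equation}\label{EL}
\int_U(Tv\cdot\nabla\zeta+H\zeta)=\int_{\de U}\zeta\,d\Hn .
\end{equation}
Consequently, for every $\xi\in C^1(\overline U;\R^n)$ with $|\xi|\le1$,
\begin{equation}\label{key}
\int_U\zeta\,(\dv\xi-H)\le\int_U(Tv-\xi)\cdot\nabla\zeta .
\end{equation}

\section{Technical tools}

We now prepare the non-extremal case. We first show that $\cD$ is coercive. We then use this to raise $H$ to an extremal datum. Finally we prove the height estimates, which is where the constant $n-1$ appears.

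\subsection{Coercivity}

\begin{lem}\label{lem:cut}
For every $R>0$ there is $m_R>0$ with the following property. If $A\subset\R^n$ is a bounded set of finite perimeter and $|A\cap B_{R+1}|\le m_R$, then for some $s\in[R,R+1]$
\[
\cD(A)\ge\cD(A\setminus B_s)+|A\cap B_s| .
\]
\end{lem}

\begin{proof}
Let $m(s)=|A\cap B_s|$. If $m(R)=0$, take $s=R$. Otherwise use the identity $P(A)=P(A\setminus B_s)+P(A\cap B_s)-2m'(s)$, valid for a.e.\ $s$. As $H$ is bounded on $B_{R+1}$, for small $m_R$ the isoperimetric inequality gives
\[
\cD(A)-\cD(A\setminus B_s)-m(s)\ge c_n\,m(s)^{1-1/n}-2m'(s).
\]
If the right side were negative a.e.\ in $(R,R+1)$, we would get $m(R+1)\ge(c_n/2n)^n$. This is false for small $m_R$.
\end{proof}

\begin{lem}\label{lem:coerc}
Assume \eqref{G} and $\delta_+(\Omega)>0$. There is a continuous $\rho:\Omega\to(0,1)$ such that
\[
\cD(\psi)\ge\int\rho\,(|\nabla\psi|+\psi)\qquad\text{and}\qquad\cD(A)\ge\int_A\rho
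\]
for all nonnegative $\psi\in C^\infty_c(\Omega)$ and all $A\cc\Omega$.
\end{lem}

\begin{proof}
Fix $R$. On the sets $A\cc\Omega$ with $|A\cap B_{R+1}|>m_R$, the functional $\cD$ has a positive lower bound. Otherwise Lemma \ref{lem:null}(ii), after mollification, would give such sets $A_j$ with $\cD(A_j)\to0$ that converge to $\emptyset$ or to $\Omega$. The first limit is excluded by the volume bound and the second by $\delta_+(\Omega)>0$. On the remaining sets, Lemma \ref{lem:cut} gives $\cD(A)\ge|A\cap B_R|$.

Thus $\cD(A)\ge c_R|A\cap B_R|$ for all $A\cc\Omega$, with $c_R>0$, and so $\cD(\psi)\ge c_R\int_{B_R}\psi$. Let $(\varphi_i)_{i\ge1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity. By \eqref{bv} there are $C_i\ge1$ with $\int\varphi_i(|\nabla\psi|+\psi)\le C_i\cD(\psi)$. Take $\rho=\sum2^{-i}\varphi_i/C_i$. The inequality for sets follows by mollification.
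\end{proof}

\subsection{Saturation of vector fields}

The first step below is the familiar duality between isoperimetric conditions and bounded vector fields, see for instance \cite{Schmidt23}. The last one is de Rham's regularization \cite[\S15]{deRham}.

\begin{prop}\label{prop:sat}
Assume \eqref{G} and $\delta_+(\Omega)>0$. There is $H'\in C^\infty(\Omega)$ such that $H'>H$ and $(\Omega,H')$ is extremal.
\end{prop}

\begin{proof}
Let $\cS$ be the set of $\xi\in L^\infty(\Omega;\R^n)$ such that $|\xi|\le1-\rho$ and $\dv\xi\ge H+\rho$ in distributions, for some continuous $\rho>0$ depending on $\xi$. Put
\[
L(Z,\psi)=-\int(Z\cdot\nabla\psi+H\psi).
\]
We use the minimax theorem \cite{Sion}: $\max_X\inf_Y=\inf_Y\max_X$ for a separately affine and continuous function on a product of convex sets with $X$ compact. Here $X\subset L^\infty$ carries the weak-$*$ topology.

\emph{Step 1: $\cS\ne\emptyset$.} Take $\rho$ from Lemma \ref{lem:coerc}, $X=\{|Z|\le1-\rho\}$ and $Y=\{\psi\in C_c^\infty(\Omega):\psi\ge0\}$. For every $\psi\in Y$ we have $\max_XL(\cdot,\psi)\ge\int\rho\psi$. By the minimax theorem a single $Z\in X$ works for all $\psi$, and this $Z$ lies in $\cS$.

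\emph{Step 2.} Let $\xi\in\cS$, let $K\subset\Omega$ be compact and let $\e>0$. We find $\xi'\in\cS$ equal to $\xi$ on $K$, and $\psi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K$, such that
\[
\int(|\nabla\psi|+\xi'\cdot\nabla\psi)<\e .
\]
Take $X=\{|Z|\le1,\ Z=\xi\text{ on }K\}$ and $Y=\{\psi\in C_c^\infty(\Omega):\psi\ge\chi_K\}$. The minimax value $c$ of $L$ is finite, and $c\ge0$ because $\xi\in X$. Choose $Z\in X$ with $L(Z,\cdot)\ge c$ on $Y$. Since $Y$ is stable under the addition of nonnegative test functions, $\dv Z\ge H$. Choose $\psi_0\in Y$ with $\max_XL(\cdot,\psi_0)<c+\e/6$. Then
\[
\int_{\Omega\setminus K}(|\nabla\psi_0|+Z\cdot\nabla\psi_0)=\max_XL(\cdot,\psi_0)-L(Z,\psi_0)<\e/6 .
\]
Let $\psi=\sigma(\psi_0)$, where $\sigma$ is smooth, $\sigma(0)=0$, $\sigma=1$ on $[1/2,\infty)$ and $0\le\sigma'\le3$. Then $\xi'=(1-\tau)Z+\tau\xi$ has the required properties for small $\tau>0$.

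\emph{Step 3.} Iterate Step 2 with $\e=1/k$ and with compact sets $K_{k+1}\supset K_k\cup\spt\psi_k$ whose interiors cover $\Omega$. The fields stabilize on compact sets. Their limit $\xi$ lies in $\cS$, with some function $\rho$, and
\[
\int(|\nabla\psi_k|+\xi\cdot\nabla\psi_k)<1/k\qquad\text{for all }k .
\]
The sets $\spt\nabla\psi_k$ form a locally finite family in $\Omega$.

\emph{Step 4.} Let $\ell\in C^\infty(\Omega)$ satisfy $0<\ell\le\frac12\dist(\cdot,\de\Omega)$ and $|\nabla\ell|\le\frac12$. For $|z|\le1$ the map $\Phi_z(x)=x+\ell(x)z$ is a diffeomorphism of $\Omega$. Put
\[
\xi_z=\det(D\Phi_z)\,(D\Phi_z)^{-1}\,\xi\circ\Phi_z .
\]
A change of variables gives $\int\xi_z\cdot\nabla\psi=\int\xi\cdot\nabla(\psi\circ\Phi_z^{-1})$, so that $\dv\xi_z\ge\det(D\Phi_z)\,(H+\rho)\circ\Phi_z$. By a partition of unity, $\ell+|\nabla\ell|$ can be made smaller than any given positive continuous function. We may therefore arrange that, for all $z$ and $k$,
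\[
|\xi_z|\le1-\rho/2,\qquad\dv\xi_z\ge H+\rho/2,\qquad\int(|\nabla\psi_k|+\xi_z\cdot\nabla\psi_k)\le2/k .
\]
The average $\tilde\xi$ of $\xi_z$ against a standard mollifier in $z$ satisfies the same inequalities. It is smooth, as the substitution $y=\Phi_z(x)$ shows. Set $H'=\dv\tilde\xi$. By Lemma \ref{lem:null}(i), applied to $\pm\tilde\xi$, the pair $(\Omega,H')$ satisfies \eqref{G}. By \eqref{rep}, $(\psi_k)$ is a null sequence for $H'$, and it tends to $1$.
\end{proof}

\subsection{Height estimates}

The subsolution and the supersolution in the next statement are not ordered, and they may be unbounded near any point of $\de\Omega$.

\begin{prop}\label{prop:height}
Assume \eqref{A}, and let $w,\bar w\in C^2(\Omega)$ satisfy $\dv Tw>H>\dv T\bar w$. Fix $x_0\in\de\Omega$, an exhaustion $(\Omega_j)$ and a closed ball $K\subset\Omega_1$. There are $r,C>0$ and a locally Lipschitz function $g_0$ on $\Omega$, vanishing in $\Omega\cap B_r(x_0)$, such that the following hold for all variational solutions $v_j$ on $\Omega_j$ with data $g_j$.
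\begin{itemize}
\item[(i)] If $g_j\ge g_0$ for all $j$, then $(v_j)$ is bounded below in measure. If $g_j\le g_0$ for all $j$, it is bounded above in measure.
\item[(ii)] If $g_j=g_0$ outside $B_r(x_0)$, then $\max_Kv_j\ge-C$ and $\min_Kv_j\le C$.
\end{itemize}
\end{prop}

\begin{proof}
Put $h=\dv Tw-H$ and $\bar h=H-\dv T\bar w$. In case (i) let $\beta=1$. In case (ii) let $\beta=\min\{1,(|x-x_0|/r-1)^+\}$, so that $\int|\nabla\beta|=O(r^{n-1})$. Fix $r<1$ so small that
\begin{equation}\label{beta}
\beta=1\text{ on }K,\qquad2\int|\nabla\beta|<\min\Big\{\int_Kh,\int_K\bar h\Big\}.
\end{equation}
Our choices are symmetric under change of sign, so we only prove the lower bounds. Write $v=v_j$. For $t>0$, let $\theta$ equal $1$ on $(-\infty,-2t]$, vanish on $[-t,\infty)$ and be affine in between.

If $|\Omega|<\infty$, take $g_0=0$. Then \eqref{key}, with $\xi=Tw$ and $\zeta=\beta\,\theta(v)$, and \eqref{elem} give
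\[
\int_{\{v\le-2t\}}\beta h\le2\int|\nabla\beta|+\frac{|\Omega|}t .
\]
This proves (i) and, by \eqref{beta}, also (ii). From now on we assume the second alternative in \eqref{A}.

\emph{Step 1: the datum.} Choose $\e>0$ and an integer $R_0$ such that $K\cup B_2(x_0)\subset B_{R_0}$ and $|x||H|\ge n-1+2\e$ on $\Omega\setminus B_{R_0}$. Then $\Omega\setminus\overline{B_{R_0}}$ is the disjoint union of two open sets $\Omega^\pm$, on which $\pm H>0$. For $k\ge1$ choose $M_k>0$ with
\begin{equation}\label{Mk}
\big|\{x\in\Omega\cap B_{k+1}:|w|+|\bar w|\ge M_k\}\big|\le2^{-k}.
\end{equation}
Let $\Gamma$ be smooth and nondecreasing, with $\Gamma=0$ on $[0,R_0]$ and $\Gamma(k-1)\ge M_k+1$ for $k\ge R_0+3$. Set $g_0=\pm\Gamma(|x|)$ on $\Omega^\pm$, and $g_0=0$ elsewhere.

\emph{Step 2: the estimate in $\Omega^-$.} Choose a smooth $s:[0,\infty)\to[-1,1]$ that vanishes near $0$, equals $1$ on $[R_0,R_0+1]$, equals $-1$ on some half-line $[R_1,\infty)$, and satisfies $|s'(\tau)|\le\e/\tau$ for $\tau\ge R_0$. The field $\xi=s(|x|)x/|x|$ satisfies
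\[
\dv\xi-H\ge\e/|x|\qquad\text{in }\Omega^- .
\]
For $R\ge R_1$, let $\varphi=\min\{1,|x|-R_0,(R+1-|x|)^+\}$ on $\Omega^-$, and $\varphi=0$ on the rest of $\Omega$. Then $\xi\cdot\nabla\varphi=|\nabla\varphi|$, and hence $(Tv-\xi)\cdot\nabla\varphi\le0$. If $t>\Gamma(R+1)$, the function $\zeta=\varphi\,\theta(v)$ is admissible. By \eqref{key} and \eqref{elem},
\begin{equation}\label{minus}
\big|\{v\le-2t\}\cap\Omega^-\cap(B_R\setminus B_{R_0+1})\big|\le\frac{R\,|B_{R+1}|}{\e t}.
\end{equation}

\emph{Step 3: the estimate elsewhere.} Let $\alpha=\min\{1,(R_0+2-|x|)^+\}$ on $\Omega^-$, and $\alpha=1$ on the rest of $\Omega$. There is a constant $C_0$ such that
\[
g_0+C_0\ge M_k+1\quad\text{on }\{\alpha>0\}\cap\{k-1\le|x|<k\},\qquad\text{for all }k\ge1 .
\]
Put $\varphi_k=\min\{1,(k+1-|x|)^+\}$ and $\sigma_k(y)=\min\{1,(y+C_0-M_k)^+\}$. Take $N$ with $\Omega_j\cc B_N$, and define
\[
\zeta=\alpha\beta\,\theta(v-w)\prod_{k=1}^N\big(1-\varphi_k\sigma_k(v)\big).
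\]
At a point of $\de\Omega_j$ where $\alpha\beta>0$, $v\ge g_j$ and $k-1\le|x|<k$, the $k$-th factor vanishes. Thus $\zeta$ is admissible.

We apply \eqref{key} with $\xi=Tw$ and differentiate one factor of $\zeta$ at a time. All factors lie in $[0,1]$.
\begin{itemize}
\item The factor $\theta(v-w)$ gives a nonpositive term, by \eqref{elem}.
\item The factor $\beta$ gives at most $2\int|\nabla\beta|$.
\item The factor $\alpha$ gives at most twice the measure of $\{v\le w-t\}\cap\Omega^-\cap(B_{R_0+2}\setminus B_{R_0+1})$. On this set $v\le-t/2$ or $w\ge t/2$. By \eqref{minus}, its measure tends to $0$ as $t\to\infty$.
\item For the $k$-th factor, the integrand vanishes unless $x\in B_{k+1}$ and $M_k-C_0\le v\le w-t$. By \eqref{elem} it is at most $2|\nabla\varphi_k|+\varphi_k\sigma_k'(v)\le3$. So these factors give at most $3\sum_k|B_{k+1}\cap\{w\ge M_k-C_0+t\}|$. This tends to $0$ as $t\to\infty$, by \eqref{Mk} and dominated convergence.
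\end{itemize}
Therefore, uniformly in $j$ and in the datum,
\[
\int_{\{v\le w-2t\}}\alpha\beta h\le2\int|\nabla\beta|+o(1)\qquad\text{as }t\to\infty .
\]
Since $h$ is positive and continuous, this inequality and \eqref{minus} prove (i). Since $\alpha\beta=1$ on $K$, by \eqref{beta} there is a fixed $t$ for which $v\le w-2t$ cannot hold throughout $K$. This proves (ii).
\end{proof}

\section{Existence theorems}

We start with the two results that do not need \eqref{A}.

\begin{thm}[Existence, extremal case]\label{thm:ext}
Let $\Omega$ be any domain and let $H$ be locally Lipschitz in $\Omega$. If $(\Omega,H)$ is extremal, then \eqref{PMC} has a solution.
\end{thm}

\begin{proof}
We may assume that there is a null sequence $\psi_k\to1$. Let $v_j$ be variational solutions on an exhaustion. By Lemma \ref{lem:cpt}(i), it suffices to show that they are bounded in measure after vertical translations. If not, take $f_j$ from Lemma \ref{lem:cpt}(ii). As soon as $\spt\psi_k\subset\Omega_j$, formulas \eqref{rep} with $\xi=Tv_j$ and \eqref{fj} give
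\[
\cD(\psi_kf_j)\le\cD(\psi_k)+\e_j\int\psi_k .
\]
If $j(k)$ grows fast enough, $\psi_kf_{j(k)}$ is thus a null sequence. None of its subsequences converges to a constant, which contradicts Lemma \ref{lem:null}(ii).
\end{proof}

\begin{thm}[Subsolutions and supersolutions]\label{thm:sub}
On any domain, \eqref{G} holds if and only if there are $w,\bar w\in C^2(\Omega)$ with $\dv Tw\ge H\ge\dv T\bar w$. In the non-extremal case both inequalities can be taken strict.
\end{thm}

\begin{proof}
Such functions yield \eqref{G} by Lemma \ref{lem:null}(i). Conversely, in the extremal case apply Theorem \ref{thm:ext} to $H$. In the non-extremal case apply it to the data that Proposition \ref{prop:sat} associates with $H$ and with $-H$.
\end{proof}

\begin{lem}\label{lem:point}
Under \eqref{A} and \eqref{G} there is $x_0\in\de\Omega$ such that $\Hn(B_r(x_0)\setminus\Omega)>0$ for all $r>0$.
\end{lem}

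\begin{proof}
If $\overline\Omega\ne\R^n$, take any boundary point of $\overline\Omega$. Otherwise $\de\Omega=\R^n\setminus\Omega$, and by a countable covering it suffices to exclude that $\Hn(\de\Omega)=0$. In that case $|\Omega|=\infty$. By \eqref{A} and continuity we then have, up to sign, $|x|H\ge\Lambda>n-1$ outside a ball. Hence $\cD(B_R)\to-\infty$. On the other hand, compact subsets of $\de\Omega$ have zero $1$-capacity, so the inequality $\cD(\psi)\ge0$ extends to all nonnegative $\psi\in C_c^\infty(\R^n)$. This gives $\cD(B_R)\ge0$, a contradiction.
\end{proof}

\begin{thm}[Existence, non-extremal case]\label{thm:nonext}
Assume \eqref{A}, \eqref{G} and $\delta_\pm(\Omega)>0$. Then \eqref{PMC} is solvable. Moreover, for some nonnegative $\eta\in C_c^\infty(\R^n)$, the values taken on solutions by the flux
\[
F(u)=\int_\Omega(Tu\cdot\nabla\eta+H\eta)
\]
contain an interval of positive length.
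\end{thm}

\begin{proof}
Take $x_0$ from Lemma \ref{lem:point} and $w,\bar w$ from Theorem \ref{thm:sub}, and apply Proposition \ref{prop:height}. Let $\eta\in C_c^\infty(B_r(x_0);[0,1])$ equal $1$ on $B_{r/2}(x_0)$. For $s\in\R$, let $v_{j,s}$ be a variational solution on $\Omega_j$ with datum $g_0+s\eta$, and put
\[
F_j(s)=\int_{\Omega_j}(Tv_{j,s}\cdot\nabla\eta+H\eta).
\]
Proposition \ref{prop:height}(i), applied to $v_{j,s}\pm|s|$, shows that $(v_{j,s})_j$ is bounded in measure. By Lemma \ref{lem:cpt}(i), each of its subsequences has a further subsequence converging to a solution on $\Omega$. This proves existence.

Use \eqref{VI} for $v_{j,s}$ with $\zeta=v_{j,s'}-v_{j,s}+(s-s')\eta$, and for $v_{j,s'}$ with $-\zeta$. The boundary terms cancel in the sum, and \eqref{elem} yields
\begin{equation}\label{mono}
\int_{\Omega_j}|Tv_{j,s}-Tv_{j,s'}|^2\le(s-s')\big(F_j(s)-F_j(s')\big).
\end{equation}
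By the Cauchy--Schwarz inequality, the uniformly bounded functions $F_j$ are Lipschitz with constant $\int|\nabla\eta|^2$. Passing to a subsequence, $F_j\to F_\infty$ locally uniformly and $v_{j,0}\to u$. By dominated convergence, each value $F_\infty(s)$ is the flux of a solution. It remains to prove that the continuous function $F_\infty$ is not constant.

Suppose that it is. By \eqref{mono}, for each $s$ a subsequence of $v_{j,s}$ converges to $u+c(s)$, with $c(s)\in\R$. By Proposition \ref{prop:height}(ii), $c(s)$ is bounded independently of $s$. Let $\varphi\in C_c^\infty(B_{r/2}(x_0);[0,1])$ equal $1$ on $B=B_{r/4}(x_0)$. Changing the signs of $H$, of the solutions and of the data if necessary, we may assume that
\[
I:=\int_\Omega(Tu\cdot\nabla\varphi+H\varphi)\le0 .
\]
For $s>0$ let $f_{j,s}=\min\{1,(2-2v_{j,s}/s)^+\}$ on $\Omega_j$, extended by zero. The datum equals $s$ on $\spt\varphi$, so $\varphi f_{j,s}$ is admissible. By \eqref{EL} and \eqref{elem},
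\begin{align*}
|Df_{j,s}|(B)&\le\int_{\Omega_j}\varphi|\nabla f_{j,s}|+\int_{\de\Omega_j}\varphi f_{j,s}\,d\Hn\\
&\le\int_{\Omega_j}f_{j,s}\,(Tv_{j,s}\cdot\nabla\varphi+H\varphi)+\frac2s\int\varphi .
\end{align*}
Let $j\to\infty$ along the subsequence, and then $s\to\infty$. Since $c(s)$ is bounded, $f_{j,s}\to\chi_\Omega$ in $L^1(B_r(x_0))$, and the right side tends to $I\le0$. Lemma \ref{lem:cap}, applied to a diagonal sequence, gives $\Hn(B\setminus\Omega)=0$. This contradicts the choice of $x_0$.
\end{proof}

\section{Characterization of extremality}

We keep the labels of \cite{Giusti,LS} for the following properties. Here $\nu$ denotes the outer unit normal.
\begin{itemize}
\item[\textbf{(E)}] \emph{(Extremality)} $\delta_+(\Omega)=0$ or $\delta_-(\Omega)=0$.
\item[\textbf{(U)}] \emph{(Uniqueness)} There is exactly one solution of \eqref{PMC} modulo additive constants.
\item[\textbf{(M)}] \emph{(Maximality)} If \eqref{PMC} is solvable in a domain $\widetilde\Omega\supset\Omega$, then $\Hn(\widetilde\Omega\setminus\Omega)=0$.
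\item[\textbf{(V)}] \emph{(Verticality)} For every solution $u$ there are a sign and an exhaustion such that
\[
\lim_{j\to\infty}\int_{B_R\cap\de\Omega_j}(1\mp Tu\cdot\nu)\,d\Hn=0\qquad\text{for all }R>0 .
\]
\item[\textbf{(V')}] \emph{(Integral verticality)} There are a solution $u$, a sign and an exhaustion such that
\[
\lim_{j\to\infty}\int_{\de\Omega_j}(1\mp Tu\cdot\nu)\,d\Hn=0 .
\]
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be any domain, let $H$ be locally Lipschitz on $\R^n$, and assume \eqref{A}. Then \eqref{PMC} is solvable if and only if \eqref{G} holds. In that case \emph{(E), (U), (M), (V)} and \emph{(V')} are equivalent. If they fail, there is a continuum of solutions no two of which differ by a constant.

If \eqref{G} holds but \eqref{A} is not assumed, \emph{(E)} and \emph{(V')} are still equivalent and imply the other three properties.
\end{thm}

Two comments explain the form of the properties. The exceptional set in (M) is needed because of examples such as the punctured ball. It disappears if $\Omega$ coincides with its measure-theoretic interior, as is assumed in \cite{LS}. In (V) it is not enough that one solution be vertical: for $H=1$ in the slab $\{|x_1|<1\}$, the solution $-\sqrt{1-x_1^2}$ is vertical but not unique.

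\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence criterion follows from Lemma \ref{lem:null}(i) and Theorems \ref{thm:ext} and \ref{thm:nonext}. Assume \eqref{G}. The first three steps do not use \eqref{A}. Whenever (E) holds, we normalize the sign so that there is a smooth null sequence $\psi_k\to1$, and we let $u$ be a solution given by Theorem \ref{thm:ext}.

\smallskip\noindent\emph{Step one: (E)$\,\Leftrightarrow\,$(V').} The integral in (V') equals $\cD_\pm(\Omega_j)$, so (V') implies (E). Conversely, let $\varphi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on a given compact set, and put $\tilde\psi_k=\varphi+(1-\varphi)\psi_k$. By \eqref{rep} with $\xi=Tu$,
\[
\cD(\tilde\psi_k)\le\cD(\psi_k)+2\int(1-\psi_k)|\nabla\varphi|\to0 .
\]
The coarea formula and Sard's theorem give smooth superlevel sets that contain the compact set and have arbitrarily small $\cD$. The exhaustion is then built inductively.

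\smallskip\noindent\emph{Step two: (E)$\,\Rightarrow\,$(U) and (V).} We follow the argument of Finn \cite{Finn} and Giusti \cite{Giusti}. Let $v$ be another solution, and let $\sigma:\R\to(0,1)$ be smooth with $\sigma'>0$. Testing both equations with $\psi_k\sigma(v-u)$ and using \eqref{elem} and \eqref{rep}, we find
\[
\int\psi_k\,\sigma'(v-u)\,|Tv-Tu|^2\le\int\sigma(v-u)\,(Tu-Tv)\cdot\nabla\psi_k\le\cD(\psi_k)\to0 .
\]
Hence $\nabla v=\nabla u$, which is (U). Now (V) follows from (U) and (V').

\smallskip\noindent\emph{Step three: (E)$\,\Rightarrow\,$(M).} If $\tilde u$ is a solution in $\widetilde\Omega$, then $\int(1-|T\tilde u|)|\nabla\psi_k|\le\cD(\psi_k)\to0$. Lemma \ref{lem:cap} applies with $O=\widetilde\Omega$.

\smallskip\noindent\emph{Step four: each of (U) and (V) implies (E).} If (E) fails, Theorem \ref{thm:nonext} gives solutions whose fluxes fill an interval. They form the asserted continuum, so (U) fails. Suppose that $u$ satisfies the condition in (V) with the upper sign. For every solution $v$,
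\[
F(v)-F(u)=\lim_{j\to\infty}\int_{\de\Omega_j}\eta\,(Tv-Tu)\cdot\nu\,d\Hn\le0 .
\]
So $u$ maximizes $F$ among solutions. With the lower sign it minimizes $F$. A solution whose flux is interior to the interval therefore violates (V).

\smallskip\noindent\emph{Step five: (M)$\,\Rightarrow\,$(E).} Suppose that (E) fails. Take $x_0$ from Lemma \ref{lem:point}, and set $R=|x_0|+1$ and $\widetilde\Omega=\Omega\cup B_r(x_0)$ with $r<1$. Extend the function $\rho$ of Lemma \ref{lem:coerc} by $1$ outside $\Omega$. Let $A\cc\widetilde\Omega$ have finite perimeter, and note that $A\setminus B_r(x_0)\cc\Omega$.

If $|A\cap B_{R+1}|\le m_R$, Lemmas \ref{lem:cut} and \ref{lem:coerc} give $\cD(A)\ge\int_A\rho$. Otherwise $\int_A\rho$ has a positive lower bound independent of $A$ and $r$. For small $r$ we then get
\[
\cD(A)\ge\cD(A\setminus B_r(x_0))-Cr^{n-1}\ge\int_A\rho-C'r^{n-1}\ge\frac12\int_A\rho .
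\]
The same reasoning applies to $\cD_-$. By Fatou's lemma $\widetilde\Omega$ satisfies \eqref{G}, and it clearly satisfies \eqref{A}. Thus it carries a solution, although $\Hn(\widetilde\Omega\setminus\Omega)>0$.
\end{proof}

For a large class of domains the criterion becomes explicit. Let $h(\Omega)=\inf\{P(A)/|A|:A\cc\Omega,\ |A|>0\}$ be the Cheeger constant.

\begin{prop}\label{prop:convex}
Suppose that $\Omega+te\subset\Omega$ for some unit vector $e$ and all $t>0$, as is the case for cylinders and for unbounded convex domains. For constant $H\ne0$, equation \eqref{PMC} is solvable if and only if $|H|\le h(\Omega)$. It then has a continuum of solutions modulo constants.
\end{prop}

\begin{proof}
Necessity is clear. Let $0<H\le h(\Omega)$, and let $A\cc\Omega$ be a polyhedron with no face orthogonal to $e$. Let $m(t)$ and $p(t)$ be the measure and the perimeter of the slice $A\cap\{x\cdot e=t\}$ in its hyperplane. Testing $h(\Omega)$ with long cylinders over the slice gives $p\ge Hm$. By the isoperimetric inequality, $p\ge2Hm$ when $m\le m_0=m_0(n,H)$. The standard slicing inequality $P(A)\ge\int\sqrt{p^2+m'^2}\,dt$ now gives, for every $R$,
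\[
\cD_-(A)\ge\cD_+(A)\ge\frac12\int_{\{m\le m_0\}}|m'|\,dt\ge\min\{m_0,\max m\}\ge\min\Big\{m_0,\frac{|A\cap B_R|}{2R}\Big\}.
\]
By approximation the resulting bound holds for all $A\cc\Omega$. So $\delta_\pm(A)>0$ whenever $|A|>0$, and Theorem \ref{thm:nonext} applies.
\end{proof}

For instance, let $Q$ be the unit square and $H=h(Q)=2+\sqrt\pi$. There is no solution on $Q$, but there is a continuum of solutions on $Q\times\R$, since $h(Q\times\R)=h(Q)$.

\section{Sharpness of the condition at infinity}

\begin{thm}\label{thm:sharp}
Let $\Omega=\R^n$.
\begin{itemize}
\item[(a)] Let $u=(1+|x|^2)^{3/4}$ and $H=\dv Tu$. Then $|x|H(x)\to n-1$, and \emph{(U)} holds while \emph{(E)} fails.
\item[(b)] For every $n\ge2$ there is a smooth field $\xi$ with $\sup|\xi|<1$ such that \eqref{PMC} has no solution for $H=\dv\xi$.
\item[(c)] If $n\ge3$ and $\Lambda<n-1$, the field in \emph{(b)} can be chosen so that $H\ge0$ and $\liminf_{|x|\to\infty}|x|H(x)\ge\Lambda$.
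\end{itemize}
\end{thm}

In all three cases \eqref{G} holds, by Lemma \ref{lem:null}(i). The proof relies on two lemmas, which determine the direction of $\nabla v$ at infinity for an arbitrary entire solution $v$.

Let $O$ be an open subset of a Euclidean space, and let $|Z|\le1$ and $\dv Z\in L^\infty_{loc}(O)$. Every set $E$ of locally finite perimeter in $O$ satisfies
\begin{equation}\label{cal}
\int\varphi\,d|D\chi_E|\ge\int_E\dv(\varphi Z)\qquad\text{for all }0\le\varphi\in C_c^1(O).
\end{equation}
We say that $Z$ \emph{calibrates} $E$ if equality always holds. Comparing with \eqref{cal} for a competitor shows that $E$ is then locally a $(\Lambda_0,r_0)$-minimizer of the perimeter, where $\Lambda_0$ is a local bound for $|\dv Z|$. The epigraph of $v\in C^2$ is calibrated by $N_v=(Tv,-1/W_v)$, where $W_v=\sqrt{1+|\nabla v|^2}$.

\begin{lem}\label{lem:normal}
Let $Z_j$ calibrate $E_j$ in $O$. Assume that $\dv Z_j$ is locally uniformly bounded and that $Z_j$ converges weakly-$*$ to a continuous field $Z$. If $p_j\in\de^*E_j$ and $p_j\to p\in O$, then $\nu_{E_j}(p_j)\to Z(p)$.
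\end{lem}

\begin{proof}
We use the compactness theorem for $(\Lambda_0,r_0)$-minimizers \cite[Proposition 21.13, Theorem 21.14]{Maggi}. Along a subsequence, near $p$, we have $E_j\to E$, $|D\chi_{E_j}|\rightharpoonup|D\chi_E|$ and $p\in\spt|D\chi_E|$. Hence $Z$ calibrates $E$. As $Z$ is continuous, the Gauss--Green formula gives $\nu_E=Z$ a.e.\ on $\de^*E$. It follows that $p\in\de^*E$ and $\nu_E(p)=Z(p)$. Finally, the outer normals of converging $(\Lambda_0,r_0)$-minimizers converge along boundary points that tend to a reduced boundary point of the limit \cite[Theorem 26.6]{Maggi}.
\end{proof}

Write $r=|x|$, let $\vartheta\in[0,\pi]$ be the angle between $x$ and $e_1$, and let $e_r,e_\vartheta$ be the corresponding unit vectors. For integers $k\ge0$ consider the smooth unit fields
\[
\xi_k=\cos(k\vartheta)\,e_r+\sin(k\vartheta)\,e_\vartheta
\]
on the cones $C_0=C_1=\R^n\setminus\{0\}$ and $C_k=\{x\ne0:k\vartheta<\pi/2\}$ for $k\ge2$.

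\begin{lem}\label{lem:rigid}
\emph{(i)} If $|Z|\le1$ and $\dv Z=\dv\xi_k$ in $C_k$, then $Z=\xi_k$ a.e.\ in $C_k$.

\emph{(ii)} If $v_j\in C^2(C_k)$ and $\dv Tv_j\to\dv\xi_k$ locally uniformly in $C_k$, then $Tv_j\to\xi_k$ locally uniformly in $C_k$.
\end{lem}

\begin{proof}
(i) We have $\xi_k=-\nabla f/|\nabla f|$, where $f=r^{-k}\cos(k\vartheta)$ for $k\ge1$ and $f=1/r$ for $k=0$. For $a,b>0$, test $\dv(Z-\xi_k)=0$ with $\psi=\min\{(f-a)^+,b\}$, cut off in $B_\tau$. The cut-off costs $O(\tau^{n-1})$, so $\int_{C_k}(|\nabla\psi|+Z\cdot\nabla\psi)=0$. Thus $Z=\xi_k$ where $f>0$. For $k=1$, apply the same argument also to $Z(-x)$, noting that $\xi_1$ is even.

(ii) By (i), $Tv_j\to\xi_k$ weakly-$*$. Since $|\xi_k|=1$, the convergence is strong in $L^2_{loc}$, and so $N_{v_j}\to(\xi_k,0)$. Given $x_j\to x\in C_k$, apply Lemma \ref{lem:normal} to the epigraphs of $v_j-v_j(x_j)$.
\end{proof}

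We shall apply (ii) to the rescalings $v(Rx)/R$, whose mean curvature is $RH(Rx)$. We fix a smooth radial function $\phi$, nondecreasing in $r$, that vanishes near $0$ and equals $1$ outside $B_1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We have $Tu=s(r)e_r$ with $s'>0$, $1-s\sim2/(9r)$ and $s'=O(r^{-2})$. Hence $H>0$ and $rH\to n-1$. For small $\e>0$, the field $Tu+\e x/\max\{1,r\}^n$ has length at most $1$ and divergence $H+n\e\chi_{B_1}$. Therefore $\cD_-(A)\ge\cD_+(A)\ge n\e|A\cap B_1|$, and (E) fails.

Let $v$ be an entire solution. By Lemma \ref{lem:rigid}(ii) with $k=0$, we have $Tv-e_r\to0$ at infinity. Thus $\de_rv\to\infty$, and the tangential gradient of $v$ is $o(\de_rv)$. For large $t$ the set $\{v\le t\}$ is therefore compact and bounded by a radial graph $r=\varrho(\omega,t)$, $\omega\in\mathbb S^{n-1}$, with
\[
|\nabla_\omega\log\varrho|+|\de_t\varrho|\to0\qquad\text{uniformly as }t\to\infty .
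\]
Let $R(t)=\max_\omega\varrho(\omega,t)$, and let $\Sigma_t$ be the part of the graph $\Sigma$ of $v$ between the heights $t\pm R(t)$. After a vertical translation and a dilation by $1/R(t)$, it converges in $C^1$ to $\mathbb S^{n-1}\times(-1,1)$.

Consider $f(x,y)=u(x)-y$, which equals $u-v$ on $\Sigma$. Its tangential gradient satisfies $W_u^{-1}\nabla_\Sigma f=N_u-(N_u\cdot N_v)N_v$. Since $\dv N_u=\dv_\Sigma N_v=H$ and $|N_u|=1$,
\[
\dv_\Sigma\big(W_u^{-1}\nabla_\Sigma f\big)=H(1-N_u\cdot N_v)-(N_v-N_u)\cdot(DN_u)N_v .
\]
For large $r$ we have $|H|+|DN_u|\le C/r$ and $N_u\cdot N_v\ge0$. So the right side is at most $Cr^{-1}W_u^{-1}|\nabla_\Sigma f|$ in absolute value. Also, $W_u$ is comparable to $R(t)^{1/2}$ on $\Sigma_t$. On the cylinder, $f$ thus solves a uniformly elliptic equation in divergence form, with bounded drift and no zero-order term, and the constants do not depend on $t$. The Harnack inequality \cite[Theorem 8.20]{GT} gives $\kappa<1$ such that $\osc_{\{v=t\}}f\le\kappa\osc_{\Sigma_t}f$.

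By the maximum principle, $d(t)=\osc_{\{v\le t\}}(u-v)$ equals the oscillation of $u$ on $\{v=t\}$. Hence, for large $t$,
\[
d(t)\le\kappa\,d(t+R(t)),\qquad d(t)\le CR(t)^{3/2}.
\]
Let $t_{i+1}=t_i+R(t_i)$. Then $R(t_{i+1})/R(t_i)\to1$, and so $d(t_0)\le C\kappa^iR(t_i)^{3/2}\to0$. As $t_0$ is arbitrarily large, $u-v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Take $\xi=\lambda\phi\,\xi_1$ with $\lambda<1$. Explicitly, $\xi_1=2x_1x/r^2-e_1$, and $H=2\lambda(n-1)x_1/r^2$ outside $B_1$. If $\lambda$ is close enough to $1$, every entire solution $v$ satisfies $|Tv-\xi_1|<1/5$ outside a ball. Otherwise, rescalings with $\lambda_j\to1$ and $R_j\to\infty$ would contradict Lemma \ref{lem:rigid}(ii).

Let $p^\pm=\pm e_1+2e_2$. On the rays through $p^\pm$ we have $\xi_1\cdot e_r=\pm1/\sqrt5$, so $v(Rp^\pm)\to\pm\infty$ as $R\to\infty$. On the segment joining $Rp^-$ to $Rp^+$ we have $\xi_1\cdot e_1\le-3/5$, so $v(Rp^+)<v(Rp^-)$ for large $R$. This is a contradiction.
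\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
We use $\xi_k$ in a thin cone to force a steep growth of the solution, which the rest of the space cannot sustain.

\emph{Step 1.} If $\lambda<1$ is close enough to $1$, then any set $E$ calibrated in $\R^n\setminus\{0\}$ by a field with divergence $\lambda(n-1)/r$ is negligible or has negligible complement.

Indeed, by scaling and Lemmas \ref{lem:rigid}(i) and \ref{lem:normal}, for $\lambda$ close to $1$ every such set satisfies $\nu_E\cdot e_r\ge0.9$ on $\de^*E\setminus\{0\}$. So $\chi_E$ is nonincreasing along the flow of $x+Sx$, for each antisymmetric matrix $S$ of operator norm at most $1$. These flows consist of similarities, and they carry a point $x\neq0$ to any $y$ with $|y|\ge e^\pi|x|$. Hence $E$ is essentially bounded as soon as its complement has a density point. Let $\varphi\to1$ in the calibration identity, and in \eqref{cal} with $Z=e_r$. We get
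\[
\lambda\int_E\frac{n-1}r=P(E;\R^n\setminus\{0\})\ge\int_E\frac{n-1}r,
\]
so $|E|=0$. We fix such a $\lambda$ with $\lambda(n-1)>\Lambda$.

\emph{Step 2: the field.} For large $k$ put $\gamma=\pi/(2k)$. Let $X_k=a(\vartheta)e_r+b(\vartheta)e_\vartheta$ equal $\xi_k$ for $\vartheta\le\gamma$, and for $\vartheta\ge\gamma$ let
\[
b=q(\vartheta)\sqrt{\gamma/\vartheta},\qquad a=\min\big\{\lambda,\sqrt{1-b^2}\big\}.
\]
Here $q$ is a fixed smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\pi]$. The field $X_k$ is continuous away from $0$, we have $|X_k|\le1$ and $a\ge0$, and
\[
r\dv X_k=(n-1)a+b'+(n-2)\,b\cot\vartheta .
\]
Since $n\ge3$, this is at least $\min\{k,\cot\gamma\}$ for $\vartheta<\gamma$, and at least $(n-1)a+b/(8\vartheta)$ for $\gamma<\vartheta\le1$. In the latter range, $a<\lambda$ forces $b^2>1-\lambda^2$ and $\vartheta<\gamma/(1-\lambda^2)$, so that $b/\vartheta$ is large. On each set $\{\vartheta\ge\vartheta_0\}$ with $\vartheta_0>0$, we have $X_k\to\lambda e_r$ and $r\dv X_k\to\lambda(n-1)$ uniformly. In particular $r\dv X_k\ge\lambda(n-1)-o(1)$ a.e., uniformly as $k\to\infty$.

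For $0<\e\le1/k$, let $\mu_\e$ be a smooth probability measure on $SO(n)$ supported within distance $\e$ of the identity. Put
\[
\xi_{k,\e}(x)=(1-\e)\,\phi(x)\int Q^{-1}X_k(Qx)\,d\mu_\e(Q),\qquad H_{k,\e}=\dv\xi_{k,\e}.
\]
This field is smooth and has length at most $1-\e$. For large $k$ we have $H_{k,\e}\ge0$ everywhere, and $rH_{k,\e}\ge\Lambda$ outside $B_1$.

\emph{Step 3: a growth bound.} For all large $k$, all $\e\le1/k$ and all $R\ge k$, any entire solution of $\dv Tv=H_{k,\e}$ satisfies
\begin{equation}\label{growth}
\max_{\de B_{2R}}v\le v(-Re_1)+kR .
\end{equation}
Otherwise rescaling gives, along a sequence $k\to\infty$, functions $v_k$ with $\max_{\de B_2}v_k-v_k(-e_1)\to\infty$. Their mean curvatures are nonnegative. They converge to $\lambda(n-1)/r$ in distributions, and locally uniformly off the ray $[0,\infty)e_1$. By Scheff\'e's lemma they also converge in $L^1_{loc}$.

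No vertical translates of the $v_k$ are bounded in measure in $\R^n\setminus\{0\}$, because Lemma \ref{lem:cpt}(i) would bound them above on $\de B_2$ and below at $-e_1$. So Lemma \ref{lem:cpt}(ii) gives functions $f_k$ with
\[
\int\varphi|\nabla f_k|\le\int f_k\dv(\varphi Tv_k)+o(1)\qquad\text{for }0\le\varphi\in C_c^1(\R^n\setminus\{0\}).
\]
Along a subsequence, $f_k$ converges in $L^1_{loc}$ to a nonconstant $f$, and $Tv_k$ converges weakly-$*$ to a field $Z$ with $\dv Z=\lambda(n-1)/r$. In the limit, $\int\varphi\,d|Df|\le\int f\dv(\varphi Z)$. By the coarea formula and \eqref{cal}, $Z$ calibrates almost every superlevel set of $f$. This contradicts Step 1.

\emph{Step 4.} Fix a large $k$. Iterating \eqref{growth} along $R=2^ik$ shows that any entire solution has $\liminf_{R\to\infty}v(Re_1)/R\le k$, for every $\e\le1/k$. On the other hand, $RH_{k,\e}(Rx)\to\dv\xi_k$ locally uniformly in $C_k$ as $\e\to0$ and $R\to\infty$. By Lemma \ref{lem:rigid}(ii), $Tv(Re_1)\to e_1$ in the same limit, uniformly over entire solutions. For sufficiently small $\e$, any entire solution therefore satisfies $\de_1v(Re_1)\ge2k$ for all large $R$. The two conclusions are incompatible, so $\xi=\xi_{k,\e}$ has the required properties.
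\end{proof}

\end{document}
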